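\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\title{The hexagonal versus the square lattice:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Moree and te Riele proved Schmutz Schaller's conjecture that, up to any bound, $X^2+Y^2$ represents at least as many integers as $X^2+3Y^2$. They used explicit estimates for primes in arithmetic progressions and a computer verification up to $1.5\times 10^{11}$. We prove their theorem, together with its weighted forms, by an elementary induction. The only fact needed on the distribution of primes is $\psi(x)\le x\log 4$, and the initial range, $x\le 2000$, can be checked by hand.
\end{abstract}

\section{Introduction}
Schmutz Schaller \cite[p. 201]{schmutz} conjectured that the hexagonal lattice is `better' than the square lattice, in the sense that for every $k$ the $k$th positive integer of the form $X^2+Y^2$ is at most the $k$th positive integer of the form $X^2+3Y^2$. For $i\in\{1,3\}$ let $b_i$ be the characteristic function of the positive integers of the form $X^2+iY^2$. These two functions have a classical description, going back to Fermat.

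\begin{Lem}
\label{fermat}
We have $b_1(n)=1$ exactly when all primes $p\equiv 3\pmod 4$ have even exponent in $n$, and $b_3(n)=1$ exactly when all primes $p\equiv 2\pmod 3$ have even exponent in $n$.
\end{Lem}

Put $B_i(x)=\sum_{n\le x}b_i(n)$. Landau's method \cite{landau} gives $B_i(x)\sim C_ix/\sqrt{\log x}$ with $C_1\approx 0.764$ and $C_3\approx 0.639$, which settles the conjecture for large $k$. It was proved in full by Moree and te Riele \cite{mtr}.

\begin{Thm}
\label{main}
The inequality $B_1(x)\ge B_3(x)$ holds for all $x$.
\end{Thm}

They derived this from the first of the following two inequalities, and obtained the second as well.

\begin{Thm}
\label{weighted}
Put $\lambda_i(x)=\sum_{n\le x}b_i(n)\log n$ and $\mu_i(x)=\sum_{n\le x}b_i(n)/n$. Then\\
{\rm a)} $\lambda_1(x)\ge\lambda_3(x)$ for $x\ge 8$;\\
{\rm b)} $\mu_1(x)\ge\mu_3(x)$ for all $x$.
\end{Thm}

In \cite{mtr} the functions $\lambda_1$ and $\lambda_3$ are estimated separately. This takes an effective mean value theorem from \cite{moree}, numerical values of several constants, and the explicit results on primes in progressions of Ramar\'e \cite{ramare} and of Ramar\'e and Rumely \cite{rr}, which depend on computations of zeros of $L$-functions. The range $x\le 1.5\times10^{11}$ is left to a computer. The same paper shows that an elementary identity of Selberg \cite[pp. 183--185]{selberg} yields Theorem \ref{main} for $x\ge 10^{9111}$. For a later account see \cite{survey}; we know of no other proof.

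Our purpose is to prove both theorems without determining the size of $B_i$, $\lambda_i$ or $\mu_i$. After removing a common factor from the two counting problems, we apply a Selberg-type identity to the {\it difference} $D$ of the counting functions. Its main term is a sum of values $\Lambda(d)D(x/d)$. By induction no summand is negative, so we may discard those with $x/d\ge 2000$. Chebyshev's method shows that the others contribute at least $0.285x$. Counting residue classes shows that the error terms cost at most $0.283x$, and so the induction continues.

The passage through a logarithmically weighted sum, and the idea of bringing Selberg's identity to this problem, come from \cite{mtr}. Our form of the identity, Lemma \ref{identity}, is the logarithmic derivative of a classical Euler product formula, cf. \cite[Proposition 1]{survey}. Lemma \ref{mertens} is the usual argument of Mertens, and Lemma \ref{mainterm} adapts Chebyshev's method \cite{chebyshev}, for which see \cite{diamond}. What is added here is the induction on the difference, and the one-sided estimates that allow it to start at $2000$. No result of \cite{mtr} or \cite{moree} is used.

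\section{Preliminaries}
Throughout, $p$ denotes a prime, $\Lambda$ is the von Mangoldt function, $\psi(x)=\sum_{n\le x}\Lambda(n)$, and $*$ is Dirichlet convolution. Let $\chi_0,\chi_1,\chi_3$ be the following characters modulo $12$:
$$\begin{array}{c|rrrr}
n&1&5&7&11\\ \hline
\chi_0(n)&1&1&1&1\\
\chi_1(n)&1&1&-1&-1\\
\chi_3(n)&1&-1&1&-1
\end{array}$$
For $i\in\{1,3\}$ put $a_i=\chi_0b_i$ and $A_i(x)=\sum_{n\le x}a_i(n)$. We define
$$F_1(x)=A_1(x)+A_1(x/2),\qquad F_3(x)=A_3(x)+A_3(x/3),\qquad D=F_1-F_3,$$
and, for $x\ge1$,
\begin{equation}
\label{delta}
\Delta(x)=\sum_{n\le x}\{D(n)-D(n-1)\}\log n=D(x)\log x-\int_1^x\frac{D(t)}{t}\,dt.
\end{equation}
All summatory functions are zero for arguments less than $1$.

Let $S=\{4^j9^k:j,k\ge0\}$. By Lemma \ref{fermat}, the integers counted by $B_1$ are the numbers $sm$ and $2sm$ with $s\in S$ and $a_1(m)=1$. Those counted by $B_3$ are the numbers $sm$ and $3sm$ with $s\in S$ and $a_3(m)=1$. These representations are unique, and so
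\begin{align}
B_1(x)-B_3(x)&=\sum_{s\in S}D(x/s),\label{redB}\\
\lambda_1(x)-\lambda_3(x)&=\sum_{s\in S}\{\Delta(x/s)+D(x/s)\log s\}.\label{redL}
\end{align}
For Theorem \ref{main} it is therefore enough to show that $D$ is never negative.

Let $v_i$ be the characteristic function of the positive integers all of whose prime factors satisfy $\chi_i(p)=-1$. Let $w_i(n)=2\log p$ if $n=p^{2r}$ with $r\ge1$ and $\chi_i(p)=-1$, and $w_i(n)=0$ otherwise.

\begin{Lem}
\label{identity}
For $i\in\{1,3\}$ we have $a_i=v_i*\chi_i$ and
$$2a_i\log=a_i*(\chi_0\Lambda)+v_i*(\chi_i\log)+a_i*w_i.$$
\end{Lem}
{\it Proof}. By Lemma \ref{fermat}, $a_i$ is the characteristic function of the monoid freely generated by the primes $p$ with $\chi_i(p)=1$ and the squares $p^2$ with $\chi_i(p)=-1$. The first identity is thus clear on prime powers, and follows in general by multiplicativity. Let $\Lambda_i(n)=\log g$ if $n$ is a positive power of a generator $g$, and $\Lambda_i(n)=0$ otherwise. Unique factorisation gives $a_i\log=a_i*\Lambda_i$. On inspecting prime powers we find that $2\Lambda_i=\chi_0\Lambda+\chi_i\Lambda+w_i$. Finally,
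$$a_i*(\chi_i\Lambda)=v_i*\chi_i*(\chi_i\Lambda)=v_i*(\chi_i\log).\eqno\Box$$

\section{The toolbox}
We write
$$V_i(y)=\sum_{n\le y}v_i(n),\qquad X_i(y)=\sum_{n\le y}\chi_i(n),\qquad T_i(y)=\sum_{n\le y}\chi_i(n)\log n,$$
and $N=X_0$. Thus $N$ counts the integers coprime to $6$, and $|N(y)-y/3|\le 2/3$ for $y\ge0$. The function $X_1$ has period $12$ and equals $1,2,1,0$ on $[1,5)$, $[5,7)$, $[7,11)$, $[11,13)$, respectively. The function $X_3$ has period $6$ and equals $1$ on $[1,5)$ and $0$ on $[5,7)$. By Lemma \ref{identity},
\begin{equation}
\label{AX}
A_i(y)=\sum_d v_i(d)X_i(y/d).
\end{equation}

\begin{Lem}
\label{counts}
For $y\ge0$ we have
$$A_3(y)\le \frac y7+2,\quad F_3(y)\le\frac{2y+13}9,\quad V_1(y)\le\frac y5+2,\quad V_3(y)\le 0.21y+3.$$
\end{Lem}
{\it Proof}. The integers counted by $A_3$ are $\equiv1\pmod 6$. They avoid the classes $55,85,115,145$ modulo $150$, whose members are divisible by $5$ but not by $25$. This leaves $21<150/7$ classes modulo $150$, and inspection of one period gives the first bound. The second holds because the integers counted by $F_3$ are $\equiv1,3,7$ or $13\pmod{18}$. Likewise $A_1(y)\le(y+7)/6$, since the integers counted by $A_1$ are $\equiv 1$ or $5\pmod{12}$.

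In (\ref{AX}) no term is negative, and $X_1\ge1$ on $[1,11)$. Hence $A_1(y)\ge V_1(y)-V_1(y/11)$. In the same way $A_3(y)\ge V_3(y)-V_3(y/5)$. As $V_i\le N$, we obtain
$$V_1(y)\le\frac{y+7}6+\frac y{33}+\frac23,\qquad V_3(y)\le\frac y7+2+\frac y{15}+\frac23,$$
which imply the last two bounds. \qed

\begin{Lem}
\label{logsums}
For $y\ge1$ we have\\
{\rm a)} $|T_0(y)-\frac y3(\log y-1)|\le\frac23\log y+\frac13$;\\
{\rm b)} $T_1(y)\ge(X_1(y)-1)\log y-\log\frac75$;\\
{\rm c)} $T_3(y)\le\sum_{7\le 6k+1\le y}\log\frac{6k+1}{6k-1}$.
\end{Lem}
{\it Proof}. a) Put $\eta(t)=N(t)-t/3$. Partial summation gives
$$T_0(y)=\frac y3(\log y-1)+\eta(y)\log y+\frac13-\int_1^y\frac{\eta(t)}t\,dt.$$
The function $\eta$ has period $6$. It decreases linearly from $\frac23$ to $-\frac23$ on $[1,5)$ and from $\frac13$ to $-\frac13$ on $[5,7)$. So $\int_1^y\eta(t)dt$ always lies in $[0,\frac23]$, and by partial integration so does $\int_1^y\eta(t)dt/t$.

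b) We have $T_1(y)=(X_1(y)-1)\log y-\int_1^y(X_1(t)-1)dt/t$. The function $X_1-1$ is alternately $1$ and $-1$ on $[5,7)$, $[11,13)$, $[17,19),\dots$, and is zero elsewhere on $[1,\infty)$. Hence the integral is at most $\log\frac75$.

c) Pair $6k-1$ with $6k+1$. If a last term is left unpaired, it is negative. \qed

\begin{Lem}
\label{mertens}
For $z\ge1$ we have $\sum_{d\le z}\chi_0(d)\Lambda(d)(z/d+0.1)\le z\log z$.
\end{Lem}
{\it Proof}. The sum vanishes for $z<5$, so let $z\ge5$. Recall that $\psi(z)\le z\log4$, as follows by induction from
$$\psi(n)-\psi(\lceil n/2\rceil)\le\log\binom n{\lfloor n/2\rfloor}\le\lfloor n/2\rfloor\log4.$$
Since $\sum_d\Lambda(d)\lfloor z/d\rfloor=\log\lfloor z\rfloor!$ and $\log n!\le n\log n-n+1+\frac12\log n$, we get
$$\sum_{d\le z}\Lambda(d)\Big(\frac zd+0.1\Big)\le\log\lfloor z\rfloor!+1.1\psi(z)\le z\log z+0.53z+1+\frac12\log z.$$
The factor $\chi_0$ removes, among others, the terms $d=2,3,4$. Their sum exceeds $0.88z+0.24$, which for $z\ge5$ exceeds $0.53z+1+\frac12\log z$. \qed\\

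The last tool is the base of the induction. Put
$$\Phi(y)=N\Big(\frac y2\Big)-N\Big(\frac y3\Big)+N\Big(\frac y5\Big)-N\Big(\frac y7\Big)-N\Big(\frac y{14}\Big)-2N\Big(\frac y{25}\Big).$$
The first four terms reproduce the first four jumps of $D$, and the last two keep $\Phi$ below $D$.

\begin{Lem}
\label{base} We have\\
{\rm a)} $D(y)\ge\max\{0,\Phi(y)\}$ for $y\le2000$;\\
{\rm b)} $y/41\le D(y)\le y/16$ for $50\le y\le2000$.
\end{Lem}
This is verified in Section \ref{comp}. Part b is needed only for Theorem \ref{weighted}a.

\section{On the sum $\sum_d\chi_0(d)\Lambda(d)D(x/d)$}
Denote the sum in the title by $M(x)$. We bound it from below, and then compare it with $2\Delta(x)$.

\begin{Lem}
\label{mainterm}
If $x\ge2000$ and $D(y)\ge0$ for $y\le x/2$, then $M(x)\ge0.285x$.
\end{Lem}
{\it Proof}. Write $\Phi(y)=\sum_kc_kN(y/k)$. Then $\sum_k|c_k|=7$ and $\sum_k|c_k|\log k>14$. Put
$$\sigma=\sum_k\frac{c_k}{3k}=\frac{38}{1575},\qquad \alpha=-\sum_k\frac{c_k\log k}{3k}=0.14058\cdots.$$
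From $(\chi_0\Lambda)*\chi_0=\chi_0\log$ and Lemma \ref{logsums}a we infer that
\begin{equation}
\label{cheb}
\sum_d\chi_0(d)\Lambda(d)\Phi\Big(\frac xd\Big)=\sum_kc_kT_0\Big(\frac xk\Big)\ge\sigma x(\log x-1)+\alpha x-\frac{14}3\log x+7.
\end{equation}
Let $z=x/2000$. We have $\Phi(x/d)\le\sigma x/d+14/3\le2000\sigma(z/d+0.1)$. By Lemma \ref{mertens}, the terms with $d\le z$ therefore contribute at most $\sigma x\log z$ to the left hand side of (\ref{cheb}).

In $M(x)$ the terms with $d\le z$ are non-negative by hypothesis, while for $d>z$ we have $D(x/d)\ge\Phi(x/d)$ by Lemma \ref{base}a. Hence
$$M(x)\ge\{\sigma(\log2000-1)+\alpha\}x-\frac{14}3\log x+7.$$
The expression in braces exceeds $0.2998$, and $\frac{14}3\log x-7<0.0143x$ for $x\ge2000$. \qed

\begin{Lem}
\label{errors}
If $x\ge2000$ and $D(y)\ge0$ for $y\le x/2$, then $2\Delta(x)\ge M(x)-0.283x$.
\end{Lem}
{\it Proof}. With $\ell_i(y)=\sum_{n\le y}a_i(n)\log n$ we have
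$$\Delta(x)=\ell_1(x)+\ell_1(x/2)+A_1(x/2)\log2-\ell_3(x)-\ell_3(x/3)-A_3(x/3)\log3,$$
and Lemma \ref{identity} gives
$$2\ell_i(y)=\sum_d\{\chi_0(d)\Lambda(d)A_i(y/d)+v_i(d)T_i(y/d)+w_i(d)A_i(y/d)\}.$$
We substitute this in $2\Delta(x)$ and expand one of the two copies of $A_1(x/2)\log 2$ by (\ref{AX}). The result is $2\Delta(x)=M(x)-I_1-I_2-I_3-I_4$, where
\begin{align*}
I_1&=-\sum_dv_1(d)K(x/d),\qquad K(y)=T_1(y)+T_1(y/2)+X_1(y/2)\log2,\\
I_2&=\sum_dv_3(d)\{T_3(x/d)+T_3(x/(3d))\},\\
I_3&=A_3(x/3)\log9-A_1(x/2)\log2,\\
I_4&=\sum_d\{w_3(d)F_3(x/d)-w_1(d)F_1(x/d)\}.
\end{align*}
Each of the four bounds below, when divided by $x$, is decreasing for $x\ge 2000$. So the final numerical inequality need only be checked at $x=2000$.

{\it The term $I_1$}. For $y<2$ we have $K(y)=0$. For $y\ge2$, Lemma \ref{logsums}b gives
$$K(y)\ge\{X_1(y)+X_1(y/2)-2\}\log y+\log\frac{50}{49}.$$
The expression in braces is at least $-2$. It is non-negative for $2\le y<22$, because there both values of $X_1$ are at least $1$, except on $[11,13)$, where $X_1(y/2)=2$. Thus, by Lemma \ref{counts},
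\begin{align*}
I_1&\le2\sum_{d\le x/22}v_1(d)\log\frac xd=2V_1\Big(\frac x{22}\Big)\log22+2\int_1^{x/22}\frac{V_1(t)}t\,dt\\
&\le\frac{1+\log22}{55}\,x+4\log x<0.090x.
\end{align*}

{\it The term $I_2$}. By Lemma \ref{counts} we have $V_3(y)+V_3(y/3)\le0.28y+6$. Note that $\log\frac{6k+1}{6k-1}$ is at most $\frac2{6k-1}$ and also at most $\frac13\log\frac{6k+1}{6k-5}$, and that $\sum_{k\ge1}2/(36k^2-1)\le\pi^2/105$. Lemma \ref{logsums}c now yields
$$I_2\le\sum_{7\le6k+1\le x}\Big(\frac{0.28x}{6k+1}+6\Big)\log\frac{6k+1}{6k-1}\le\frac{0.28\pi^2}{105}\,x+2\log x<0.035x.$$

{\it The term $I_3$}. Since $D(x/2)\ge0$, we have $2A_1(x/2)\ge F_1(x/2)\ge F_3(x/2)\ge A_3(x/3)$. Hence, by Lemma \ref{counts},
$$I_3\le\Big(\log9-\frac{\log2}2\Big)\Big(\frac x{21}+2\Big)<0.091x.$$

{\it The term $I_4$}. Only the numbers $d=p^{2r}\le x$ with $p\ge5$ contribute. The summand is $-2F_1(x/d)\log p\le0$ if $p\equiv7\pmod{12}$, it is $-2D(x/d)\log p\le0$ if $p\equiv11\pmod{12}$, and it is zero if $p\equiv1\pmod{12}$. By Lemma \ref{counts}, the powers of a prime $p\equiv5\pmod{12}$ together contribute at most
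$$\frac{4x}9\cdot\frac{\log p}{p^2-1}+\frac{13}9\log x.$$
There are at most $(\sqrt x+7)/12$ such primes up to $\sqrt x$, and
$$\sum_{p\equiv5\ ({\rm mod}\ 12)}\frac{\log p}{p^2-1}\le\frac{\log5}{24}+\frac{\log17}{288}+\frac1{12}\cdot\frac{289}{288}\int_{17}^\infty\frac{\log t}{t^2}\,dt<0.096.$$
Therefore
$$I_4\le0.043x+\frac{13}{108}(\sqrt x+7)\log x<0.067x.$$
The four bounds add up to $0.283x$. \qed

\section{The proof of Theorems \ref{main} and \ref{weighted}}
{\it Proof of Theorem} \ref{main}. Suppose that $D$ takes a negative value, and let $x$ be the least integer with $D(x)<0$. Then $x>2000$ by Lemma \ref{base}a, and $D(y)\ge0$ for $y<x$. Lemmas \ref{mainterm} and \ref{errors} give $2\Delta(x)\ge0.002x$. By (\ref{delta}),
$$D(x)\log x=\Delta(x)+\int_1^x\frac{D(t)}t\,dt>0,$$
a contradiction. So $D$ is never negative, and the theorem follows from (\ref{redB}). \qed\\

\noindent{\it Proof of Theorem} \ref{weighted}. Part b follows from Theorem \ref{main} and the formula $\mu_i(x)=B_i(x)/x+\int_1^xB_i(t)dt/t^2$.

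For part a we first determine where $\Delta$ is negative. The jumps of $D$ listed in Section \ref{comp} show that for $y<50$ this happens precisely on
$$J=[3,5)\cup[7,10)\cup[21,26).$$
On these three intervals $\Delta$ exceeds $-0.41$, $-0.75$ and $-1.6$, respectively. The same list shows that $\Delta>1.4$ on $[10,21)\cup[26,50)$, and that $\int_1^{50}D(t)dt/t<3<50/16$. For $50\le y\le2000$ it then follows from (\ref{delta}) and Lemma \ref{base}b that
$$\Delta(y)\ge y\Big(\frac{\log y}{41}-\frac1{16}\Big).$$
This exceeds $1.6$, and for $y\ge84$ it exceeds $3.8$. For $y\ge2000$ we have $\Delta(y)>0$ by Lemmas \ref{mainterm} and \ref{errors}, whose hypothesis is now known to hold.

Suppose that $x\notin J$. As $D\ge0$, by (\ref{redL}) it suffices to show that $\sum_{s\in S}\Delta(x/s)\ge0$. A negative term has $s>1$, and we charge it to a term with index $s/4$ or $s/9$ in $S$. A term $\Delta(y)$ that is charged has $y\in4J\cup9J\subset[12,20)\cup[27,234)$, and it can be charged only with $\Delta(y/4)$ and $\Delta(y/9)$. If $y\ge84$, the total charge is at most $3.2<\Delta(y)$. If $y<84$, then $y/4$ and $y/9$ are less than $21$ and do not both lie in $[7,10)$, so the total charge is at most $0.41+0.75<\Delta(y)$. The sum is thus non-negative.

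There remain the $x$ in $[8,10)\cup[21,26)$. For these, the term $s=1$ of (\ref{redL}) exceeds $-1.6$ and the term $s=4$ is at least $\log8>2$. The other terms are non-negative, since they have $x/s<3$. \qed

\section{Computations used in Lemma \ref{base}}
\label{comp}
The function $D$ goes up by one at the integers $m$ with $a_1(m)=1$, $a_3(m)=0$, and at the integers $2m$ with $a_1(m)=1$. It goes down by one at the integers $m$ with $a_3(m)=1$, $a_1(m)=0$, and at the integers $3m$ with $a_3(m)=1$. By Lemma \ref{fermat} these can be listed from a table of primes. Up to $200$ the jumps of $D$ and $\Phi$ are as follows.

\begin{center}
\begin{tabular}{|l|p{10.6cm}|}\hline
$D$ up&2, 5, 10, 17, 26, 29, 34, 41, 50, 53, 58, 65, 74, 82, 85, 89, 98, 101, 106, 113, 122, 125, 130, 137, 145, 146, 149, 170, 173, 178, 185, 194, 197\\ \hline
$D$ down&3, 7, 19, 21, 31, 39, 43, 57, 67, 75, 79, 91, 93, 103, 111, 127, 129, 133, 139, 147, 151, 163, 175, 183, 199\\ \hline\hline
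$\Phi$ up&2, 5, 10, 22, 26, 34, 38, 46, 50, 55, 58, 62, 65, 74, 82, 85, 86, 94, 95, 106, 110, 115, 118, 122, 130, 134, 142, 145, 146, 155, 158, 166, 170, 178, 185, 190, 194\\ \hline
$\Phi$ down&3, 7, 15, 21, 25, 33, 39, 49, 51, 57, 69, 75, 77, 87, 91, 93, 105, 111, 119, 123, 125, 129, 133, 141, 147, 159, 161, 165, 175 (twice), 177, 183, 195\\ \hline
\end{tabular}
\end{center}

Both parts of Lemma \ref{base} can be read off from this for $y\le200$. Continuing the enumeration gives Table 1, in which $U$ is an upper bound for $\Phi$ on $[a,b]$. For $b\le700$ it is the maximum of $\Phi$. For $b>700$ it is $\lfloor38b/1575+14/3\rfloor$, which is admissible because $\Phi$ is integer valued and $|N(y)-y/3|\le2/3$. On every interval we have $\min D\ge\max\{U,b/41\}$ and $\max D\le a/16$. This proves Lemma \ref{base}. \qed

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
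$[a,b]$&$\min D$&$\max D$&$U$&$[a,b]$&$\min D$&$\max D$&$U$\\ \hline\hline
$[200,250]$&7&10&7&$[900,1000]$&29&34&28\\ \hline
$[250,350]$&10&13&9&$[1000,1100]$&32&35&31\\ \hline
$[350,400]$&12&16&12&$[1100,1200]$&33&37&33\\ \hline
$[400,500]$&14&18&12&$[1200,1300]$&37&44&36\\ \hline
$[500,600]$&16&21&16&$[1300,1500]$&42&49&40\\ \hline
$[600,700]$&20&25&19&$[1500,1700]$&47&53&45\\ \hline
$[700,800]$&24&28&23&$[1700,1800]$&52&58&48\\ \hline
$[800,900]$&27&31&26&$[1800,2000]$&54&64&52\\ \hline
\end{tabular}
\caption{$D(y)$ versus $\Phi(y)$}
\end{center}
\end{table}

\noindent{\tt Remark}. The enumeration was carried out without running a program. As a check it was continued to $2048$. It gives $D(2^k)=10,16,34,64$ for $k=8,9,10,11$, and then (\ref{redB}) gives $B_1(2^k)-B_3(2^k)=15,29,55,102$. These values agree with the counts of Shanks and Schmid \cite{ss}, reproduced in \cite[Table 1]{mtr}.

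\end{document}
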